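\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Monotonicity theorems for permanents]{Monotonicity theorems for
permanents of transitive doubly stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

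\begin{abstract}
We write the defect in the Holens--\DJ okovi\'c inequality as a sum of
values of Lorentzian quadratic forms, one for each pair of columns, and
give a criterion under which every term has the right sign. The
inequality, which is false in general, follows for all doubly stochastic
matrices whose symmetries are transitive on the columns, and we find all
cases of equality among them. This settles the monotonicity problem of
Friedland and Minc for these matrices, in particular for all circulants.
It also gives the sharp bound $n^2/d$ for the ratio of near-perfect to
perfect matchings in a vertex-transitive bipartite graph of degree $d$ on
$2n$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_n$ be the set of doubly stochastic matrices of order $n$, and
let $J_n\in\Omega_n$ be the matrix with all entries equal to $1/n$. We
write $\sigma_k(A)$ for the sum of the permanents of all $k\times k$
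submatrices of $A$, with $\sigma_0=1$. Holens \cite{Ho} and \DJ okovi\'c
\cite{Dj} conjectured in the 1960s that
\begin{equation}\label{HD}
nk\,\sigma_k(A)\geq (n-k+1)^2\,\sigma_{k-1}(A)
\end{equation}
for $A\in\Omega_n$ and $2\leq k\leq n$. In other words, the ratios
$$R_k(A)=\frac{\sigma_k(A)}{\sigma_k(J_n)},$$
which satisfy $R_0=R_1=1$, should be nondecreasing in $k$. This property
implies that
\begin{equation}\label{segment}
\theta\longmapsto \per\big((1-\theta)J_n+\theta A\big),
\qquad 0\leq\theta\leq1,
\end{equation}
is nondecreasing, and so it implies van der Waerden's inequality.
Friedland and Minc \cite{FM} posed the problem of finding the matrices
for which (\ref{segment}) is monotone.

The inequality (\ref{HD}) holds for $k\leq3$ \cite{Dj} and for positive
semidefinite $A$ \cite{MM}. The monotonicity of (\ref{segment}) was
obtained for $I$ and $(nJ_n-I)/(n-1)$ by Friedland and Minc \cite{FM},
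for some circulants built from $I$, $J_n$ and a cyclic permutation matrix
by London \cite{Lo}, and for $J_s\oplus J_t$ by Lih and Wang \cite{LW}.
Further cases are collected in \cite{CW}. The conjecture itself turned
out to be wrong.

\begin{theorem}[{\cite[Wanless]{Wa}}]
There are doubly stochastic matrices for which {\rm(\ref{HD})} fails.
\end{theorem}

If $dA$ is the biadjacency matrix of a $d$-regular bipartite graph $G$,
then $d^k\sigma_k(A)$ is the number $m_k(G)$ of matchings with $k$ edges.
For $k=n$, (\ref{HD}) becomes $m_{n-1}/m_n\leq n^2/d$. This ratio governs
the running time of the classical Markov chain algorithm for counting
dimer coverings, and it has been estimated for graphs with symmetry.

\begin{theorem}[{\cite[Kenyon--Randall--Sinclair]{KRS},
\cite[Csikv\'ari]{Cs}}]\label{old}
Let $G$ be a vertex-transitive bipartite graph of degree $d\geq1$ on $2n$
vertices. Then
$$\frac{m_{n-1}(G)}{m_n(G)}\leq\min\left\{n^2,\frac{2n^2}{d}\right\}.$$
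\end{theorem}

The second bound misses (\ref{HD}) by a factor $2$, and therefore says
nothing about monotonicity. In this paper we show that symmetry yields
(\ref{HD}) itself, for every $k$ and with arbitrary weights. We use
symmetry only through the following property. As usual, $A(i|j)$ is the
matrix $A$ with row $i$ and column $j$ deleted.

\begin{definition}\label{balanced}
Let $A$ be a nonnegative matrix of order $n$, and let $2\leq k\leq n$.
Denote by $c_j\in\R^n$ the vector whose $i$-th entry is
$\sigma_{k-1}(A(i|j))$. We call $A$ \emph{$k$-balanced} if each
difference $c_l-c_j$ either vanishes or has entries of both signs.

Let $\Gamma(A)$ be the group of those $\beta\in S_n$ for which there is
$\alpha\in S_n$ with $a_{\alpha(i)\beta(j)}=a_{ij}$ for all $i,j$. We
call $A$ \emph{column-transitive} if $\Gamma(A)$ is transitive, and
\emph{transitive} if $A$ or $A^T$ is column-transitive.
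\end{definition}

A column-transitive matrix is $k$-balanced for all $k$, by Proposition
\ref{natural}. The following matrices are column-transitive.
\begin{enumerate}
\item Circulants, and more generally the matrices
$(f(g^{-1}h))_{g,h\in H}$, where $f$ is a nonnegative function on a
finite group $H$;
\item biadjacency matrices of connected vertex-transitive bipartite
graphs;
\item Kronecker products of column-transitive matrices.
\end{enumerate}

Our basic result is the following.

\begin{theorem}\label{main1}
Let $A$ be a nonnegative $k$-balanced matrix of order $n$. If any two
columns of $A$ are both replaced by their mean, then $\sigma_k$ does not
increase. If moreover $A\in\Omega_n$, then
$$nk\,\sigma_k(A)\geq (n-k+1)^2\,\sigma_{k-1}(A).$$
\end{theorem}

Thus a counterexample to (\ref{HD}) must have two distinct vectors
$c_j,c_l$ one of which dominates the other entry by entry. For transitive
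matrices we obtain a complete statement. Let $P$ be the permutation
matrix with $Pe_j=e_{j+1}$, the indices being taken modulo $n$.

\begin{theorem}\label{main}
Let $A\in\Omega_n$ be transitive, or a direct sum of transitive matrices.
Then {\rm(\ref{HD})} holds for all $2\leq k\leq n$. Equality holds for a
given $k$ if and only if
\begin{enumerate}
\item $A=J_n$, or
\item $k=n$ and $A=\frac12(I+P)$ up to permutations of rows and columns.
\end{enumerate}
If $A\neq J_n$, the function {\rm(\ref{segment})} is strictly increasing.
\end{theorem}

\begin{corollary}\label{graphs}
Let $G$ be a simple $d$-regular bipartite graph on $2n$ vertices, with
$d\geq1$. Suppose that in each connected component one of the two colour
classes lies in a single orbit of the automorphism group. Then
$$nk\,m_k(G)\geq d\,(n-k+1)^2\,m_{k-1}(G),\qquad 2\leq k\leq n.$$
In particular, every vertex-transitive bipartite graph of degree $d\geq1$
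satisfies
$$\frac{m_{n-1}(G)}{m_n(G)}\leq\frac{n^2}{d},$$
with equality exactly for $K_{n,n}$ and the cycle $C_{2n}$.
\end{corollary}

The segment in (\ref{segment}) is traced by $Ae^{t(J_n-I)}$, with
$\theta=e^{-t}$. The generator $J_n-I$ may be replaced by any symmetric
generator which respects the group.

\begin{theorem}\label{flow}
Let $A$ be a nonnegative matrix of order $n$ and let
$\Gamma\subset\Gamma(A)$ be a transitive subgroup. Let $L$ be a real
symmetric matrix with zero row sums and nonnegative off-diagonal entries,
such that $L_{\beta(j)\beta(l)}=L_{jl}$ for all $\beta\in\Gamma$. Then
$\sigma_k(Ae^{tL})$ is nonincreasing in $t\geq0$ for $2\leq k\leq n$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} fails if $\Gamma(A)$ is allowed to have three
orbits; see Example \ref{three}. We do not decide the case of two orbits,
and we do not characterize all matrices for which (\ref{segment}) is
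monotone.
\item The symmetry of $L$ cannot be dropped from Theorem \ref{flow}, even
for circulants; see Example \ref{cycle}.
\item The argument extends to Lorentzian polynomials, and hence to mixed
volumes and Chern numbers; see Theorem \ref{lorentz} and Examples
\ref{volumes} and \ref{chern}.
\end{enumerate}
\end{remark}

\begin{remark}
Alexandrov's inequality and the averaging of two columns are the tools of
Egorychev's proof of van der Waerden's conjecture \cite{Eg}. Friedland
\cite{Fr} extended that theorem to $\sigma_k$, and Bapat \cite{Ba} used
the inequality to study matrices with equal subpermanents. In those
works the matrix is a minimizer, or satisfies the first order conditions
of one. Here the orthogonality needed to apply the inequality comes from
Definition \ref{balanced}.
\end{remark}

\section{Background material}

We denote the columns of $A$ by $a_1,\ldots,a_n$, the standard inner
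product by $\la\cdot,\cdot\ra$, and the vector $(1,\ldots,1)$ by $\one$.

\begin{definition}
A symmetric bilinear form on $\R^N$ is \emph{Lorentzian} if its matrix
has nonnegative entries and at most one positive eigenvalue.
\end{definition}

The restriction of a Lorentzian form to a coordinate subspace is again
Lorentzian. The next lemma is the linear algebra behind the Hodge index
theorem.

\begin{lemma}\label{index}
Let $B$ be Lorentzian and let $B(\xi,w)=0$.
\begin{enumerate}
\item If $B(\xi,\xi)>0$, then $B(w,w)\leq0$, and equality implies
$B(w,\cdot)=0$.
\item If all entries of $\xi$ are positive, then $B(w,w)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ The form $B$ is negative semidefinite on the $B$-orthogonal
complement $W$ of $\xi$, since otherwise it would be positive definite on
a plane. If $B(w,w)=0$, the Cauchy--Schwarz inequality on $W$ shows that
$w$ is orthogonal to $W$. Hence it is orthogonal to
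$W\oplus\R\xi=\R^N$.

$(2)$ Either $B(\xi,\xi)>0$, or all entries of $B$ vanish.
\end{proof}

\begin{theorem}[Alexandrov; see \cite{Eg,vL}]\label{AF}
Let $v_1,\ldots,v_{N-2}\in\R^N$ have nonnegative entries. Then the form
\begin{equation}\label{form}
(y,y')\longmapsto\per(y,y',v_1,\ldots,v_{N-2})
\end{equation}
is Lorentzian.
\end{theorem}

The next two results are needed only for the cases of equality.

\begin{theorem}[Panov \cite{Pa}; see also Hu--Xiao \cite{HX}]\label{panov}
Let $H_1,\ldots,H_{N-2}$ be positive semidefinite real symmetric matrices
of order $N$ such that
$$\operatorname{rank}\sum_{m\in T}H_m\geq|T|+2$$
for every nonempty $T\subset\{1,\ldots,N-2\}$. Then the mixed
discriminant $D(X,Y,H_1,\ldots,H_{N-2})$ is a nondegenerate bilinear form
in the symmetric matrices $X,Y$.
\end{theorem}

If $X$ and all $H_m$ are diagonal, this mixed discriminant depends only
on the diagonal of $Y$, and it is a constant multiple of the permanent of
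the diagonals. So (\ref{form}) is nondegenerate provided that, for each
nonempty $T$, the supports of the vectors $v_m$ with $m\in T$ cover at
least $|T|+2$ indices.

\begin{theorem}[{\cite[Bapat]{Ba}}]\label{bapat}
If $A\in\Omega_n$ and $\per A(i|j)=\per A$ for all $i,j$, then $A=J_n$,
or $A=\frac12(I+P)$ up to permutations of rows and columns.
\end{theorem}

After permuting rows and columns, every $A\in\Omega_n$ is a direct sum of
doubly stochastic matrices which cannot be decomposed further. If $A$
itself is indecomposable, then any $p$ columns with $1\leq p<n$ have
nonzero entries in at least $p+1$ rows.

Since $\sigma_k(J_n)=\binom nk^2k!/n^k$, we have
\begin{equation}\label{ratioJ}
\frac{\sigma_k(J_n)}{\sigma_{k-1}(J_n)}=\frac{(n-k+1)^2}{nk},
\end{equation}
so (\ref{HD}) is indeed the inequality $R_k\geq R_{k-1}$. Expanding the
permanent of a sum, we get
\begin{equation}\label{bernstein}
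\per\big((1-\theta)J_n+\theta A\big)
=\frac{n!}{n^n}\sum_{k=0}^n\binom nk\theta^k(1-\theta)^{n-k}R_k(A).
\end{equation}
The derivative of the right hand side is
\begin{equation}\label{derivative}
\frac{n!}{n^{n-1}}\sum_{k=1}^n\binom{n-1}{k-1}\theta^{k-1}(1-\theta)^{n-k}
\big(R_k(A)-R_{k-1}(A)\big).
\end{equation}

Finally, Theorem \ref{lorentz} uses the Lorentzian polynomials of
Br\"and\'en and Huh. We need the following facts from \cite[Sections 2
and 4]{BH}. Lorentzian polynomials are homogeneous with nonnegative
coefficients, and they include all linear forms with nonnegative
coefficients. They are preserved by products, by linear substitutions
with nonnegative coefficients, and by derivatives in nonnegative
directions. The Hessian of a Lorentzian quadratic is a Lorentzian form.
The volume polynomials of convex bodies, and of nef divisors on an
irreducible projective variety, are Lorentzian.

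\section{Monotonicity theorems for balanced matrices}

Let $A$ be a nonnegative matrix of order $n$ and fix $2\leq k\leq n$. For
two distinct columns $j,l$ we put $w_{jl}=a_j-a_l$ and
\begin{equation}\label{Q}
Q_{jl}(y,y')=\sum_{i\neq i'}y_i\,y'_{i'}\,
\sigma_{k-2}\big(A(i,i'|j,l)\big),\qquad y,y'\in\R^n,
\end{equation}
where $A(i,i'|j,l)$ is obtained by deleting rows $i,i'$ and columns
$j,l$.

\begin{lemma}\label{border}
The form $Q_{jl}$ is Lorentzian.
\end{lemma}

\begin{proof}
We use the standard bordering which turns $\sigma_k$ into a permanent.
Let $r=n-k$. In $\R^n\oplus\R^r$ consider the $n-2$ vectors
$v_m=(a_m,\one)$ with $m\neq j,l$, together with $r$ copies of
$u=(\one,0)$. By Theorem \ref{AF}, the form
\begin{equation}\label{Qhat}
\widehat Q_{jl}(y,y')=\per\big(y,y',(v_m)_{m\neq j,l},u,\ldots,u\big)
\end{equation}
on $\R^{n+r}$ is Lorentzian.

Suppose that $y,y'\in\R^n\oplus0$. In a nonzero term of (\ref{Qhat}), the
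last $r$ rows are matched with $r$ of the columns $v_m$. The other $k-2$
columns $v_m$ and the columns $y,y'$ occupy $k$ of the first $n$ rows,
and the remaining $r$ rows are matched with the copies of $u$. Hence
$\widehat Q_{jl}$ restricts to $(r!)^2Q_{jl}$ on $\R^n\oplus0$.
\end{proof}

\begin{lemma}\label{formula}
For all $y\in\R^n$,
\begin{equation}\label{gradient}
Q_{jl}(w_{jl},y)=\la c_l-c_j,y\ra.
\end{equation}
If $A\in\Omega_n$, then
\begin{equation}\label{defect}
nk\,\sigma_k(A)-(n-k+1)^2\sigma_{k-1}(A)
=-\sum_{j<l}Q_{jl}(w_{jl},w_{jl}).
\end{equation}
\end{lemma}

\begin{proof}
We separate the terms of $\sigma_{k-1}(A(i|l))$ according to whether they
use column $j$. This gives
$$\sigma_{k-1}(A(i|l))=\sigma_{k-1}(A(i|j,l))+Q_{jl}(a_j,e_i).$$
Subtracting the same identity with $j$ and $l$ exchanged, we obtain
(\ref{gradient}). Consequently
$$\sum_{j<l}Q_{jl}(w_{jl},w_{jl})=\sum_{j,l}\la a_j,c_l-c_j\ra
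=\Big\la\sum_ja_j,\sum_lc_l\Big\ra-n\sum_j\la a_j,c_j\ra.$$
The $i$-th entry of $c_j$ is $\p\sigma_k/\p a_{ij}$, so
$\sum_j\la a_j,c_j\ra=k\sigma_k(A)$ by Euler's identity. Moreover
$\sum_ja_j=\one$. Each term of $\sigma_{k-1}(A)$ avoids $n-k+1$ rows and
$n-k+1$ columns, so
$\sum_l\la\one,c_l\ra=(n-k+1)^2\sigma_{k-1}(A)$. This proves
(\ref{defect}).
\end{proof}

\begin{proposition}\label{natural}
\begin{enumerate}
\item If $A$ is column-transitive, then $Q_{jl}(w_{jl},\one)=0$ for all
$j\neq l$, and $A$ is $k$-balanced.
\item If $A$ is $k$-balanced, then $Q_{jl}(w_{jl},w_{jl})\leq0$ for all
$j\neq l$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$ For $\beta\in\Gamma(A)$, the vector $c_{\beta(j)}$ is a
rearrangement of $c_j$. Hence the entries of $c_l-c_j$ have sum zero.
Both assertions follow, the first one by (\ref{gradient}).

$(2)$ A vector which vanishes, or which has entries of both signs, is
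orthogonal to some vector $\xi$ with positive entries. Choose such a
$\xi$ for $c_l-c_j$. Then $Q_{jl}(w_{jl},\xi)=0$ by (\ref{gradient}), and
we apply Lemma \ref{border} and Lemma \ref{index}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Replace the columns $j$ and $l$ of $A$ by vectors $y$ and $y'$. Then
$\sigma_k$ takes the form
$$b+\lambda(y)+\lambda(y')+Q_{jl}(y,y'),$$
where $b$ is a constant and $\lambda$ is a linear function. So passing
from $(y,y')=(a_j,a_l)$ to $y=y'=\frac12(a_j+a_l)$ changes $\sigma_k$ by
$\frac14Q_{jl}(w_{jl},w_{jl})$. This number is nonpositive by Proposition
\ref{natural}. The second assertion follows from the same proposition
and (\ref{defect}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
For $t\geq0$ the matrix $A_t=Ae^{tL}$ is nonnegative, and
$\Gamma\subset\Gamma(A_t)$. Let $a_j$, $c_j$, $w_{jl}$ and $Q_{jl}$ now
refer to $A_t$. The derivative of the $l$-th column of $A_t$ is
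$\sum_{j\neq l}L_{jl}(a_j-a_l)$. By the symmetry of $L$ and
(\ref{gradient}),
$$\frac{d}{dt}\sigma_k(A_t)=\sum_{j\neq l}L_{jl}\la a_j-a_l,c_l\ra
=\sum_{j<l}L_{jl}\,Q_{jl}(w_{jl},w_{jl}).$$
This is nonpositive by Proposition \ref{natural}.
\end{proof}

To treat direct sums we need one more lemma. The coupling in its proof is
a form of Efron's monotonicity theorem \cite{Ef}.

\begin{lemma}\label{sum}
Let $A\in\Omega_s$ and $B\in\Omega_t$, where $s,t\geq1$ and $n=s+t$. If
the sequences $R_h(A)$ and $R_h(B)$ are nondecreasing, then
$$R_k(A\oplus B)>R_{k-1}(A\oplus B),\qquad 2\leq k\leq n.$$
\end{lemma}

\begin{proof}
Let $\alpha_h=\sigma_h(J_s)$ and $\beta_h=\sigma_h(J_t)$, extended by
zero to all integers $h$. Let $X_k$ be a random integer which takes the
value $h$ with probability proportional to $\alpha_h\beta_{k-h}$. Since
$\sigma_k(A\oplus B)=\sum_h\sigma_h(A)\sigma_{k-h}(B)$, we have
\begin{equation}\label{factor}
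R_k(A\oplus B)=R_k(J_s\oplus J_t)\cdot
\E\big[R_{X_k}(A)\,R_{k-X_k}(B)\big].
\end{equation}

By (\ref{ratioJ}), the ratios $\alpha_h/\alpha_{h-1}$ and
$\beta_h/\beta_{h-1}$ decrease with $h$. The likelihood ratio of $X_k$ to
$X_{k-1}$ is proportional to $\beta_{k-h}/\beta_{k-1-h}$, so it is
nondecreasing in $h$. Hence $X_k$ stochastically dominates $X_{k-1}$. In
the same way $k-X_k$ dominates $k-1-X_{k-1}$. If we realize $X_{k-1}$ and
$X_k$ as quantile functions of one uniform variable, then
$$X_{k-1}\leq X_k\leq X_{k-1}+1.$$
Therefore the last factor in (\ref{factor}) is nondecreasing in $k$. It
is also positive.

For the first factor, a direct computation gives
$$R_k(J_s\oplus J_t)=\sum_h\frac{H_k(h)^2}{B_k(h)},$$
where
$$H_k(h)=\frac{\binom sh\binom t{k-h}}{\binom nk},\qquad
B_k(h)=\binom kh\frac{s^ht^{k-h}}{n^k}.$$
Consider an urn with $s$ white and $t$ black balls. Let $\Lambda_k$ be
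the likelihood ratio of the first $k$ colours when drawing without
replacement, relative to drawing with replacement. Under the latter law
$\Lambda_k$ is a martingale, and the sum above equals $\E\Lambda_k^2$.
Thus
$$R_k(J_s\oplus J_t)-R_{k-1}(J_s\oplus J_t)
=\E(\Lambda_k-\Lambda_{k-1})^2.$$
For $2\leq k\leq n$, the number $h$ of white balls in $k-1$ draws without
replacement takes at least two values. The conditional probability
$(s-h)/(n-k+1)$ that the next ball is white cannot equal $s/n$ for both
of them. So the right hand side is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Transposition preserves $\sigma_k$. By Proposition \ref{natural} and
Theorem \ref{main1}, every transitive doubly stochastic matrix therefore
satisfies (\ref{HD}) for all $k$.

The indecomposable summands of a transitive matrix are transitive,
because a symmetry which sends a column (or row) to another one of the
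same summand preserves that summand. So if $A$ is decomposable, Lemma
\ref{sum} and induction on the number of summands show that (\ref{HD})
holds strictly for $2\leq k\leq n$.

It remains to examine equality when $A$ is indecomposable. The matrices
in (1) and (2) form a set which is stable under transposition, so we may
assume that $A$ is column-transitive. By (\ref{defect}) and Proposition
\ref{natural}, equality implies
$$Q_{jl}(w_{jl},w_{jl})=Q_{jl}(w_{jl},\one)=0\qquad\text{for all }
j\neq l.$$
By Birkhoff's theorem $A$ has a positive diagonal, and so
$Q_{jl}(\one,\one)>0$. We apply Lemma \ref{index}(1) to the form
(\ref{Qhat}) with $\xi=(\one,0)$. It shows that $(w_{jl},0)$ lies in the
kernel of $\widehat Q_{jl}$.

Suppose first that $k<n$, so that $1\leq r\leq n-2$. We check the
condition after Theorem \ref{panov} for a nonempty family consisting of
$p$ of the vectors $v_m$ and $q$ copies of $u$.
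\begin{itemize}
\item If $p,q\geq1$, the supports cover all $n+r\geq p+q+2$ indices.
\item If $p=0$, they cover $n\geq q+2$ indices.
\item If $q=0$, they cover at least $(p+1)+r\geq p+2$ indices, because
$A$ is indecomposable.
\end{itemize}
Hence $\widehat Q_{jl}$ is nondegenerate and $w_{jl}=0$. All columns of
$A$ are equal, which means that $A=J_n$.

Suppose next that $k=n$. Then $\widehat Q_{jl}=Q_{jl}$, and
(\ref{gradient}) shows that $\per A(i|j)$ does not depend on $j$.
Expansion along row $i$ shows that it equals $\per A$. Theorem
\ref{bapat} now gives (1) or (2).

Conversely, $J_n$ gives equality by (\ref{ratioJ}). For $A=\frac12(I+P)$,
the permanent and all $n^2$ subpermanents of order $n-1$ equal $2^{1-n}$,
so equality holds for $k=n$.

Finally, for $k=2$ we have
$Q_{jl}(w_{jl},w_{jl})=\la\one,w_{jl}\ra^2-|w_{jl}|^2=-|w_{jl}|^2$. By
(\ref{defect}), $R_2(A)>R_1(A)$ whenever $A\neq J_n$. So the derivative
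(\ref{derivative}) is positive for $0<\theta<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
An automorphism of a connected bipartite graph which sends one vertex
into its own colour class preserves both classes. So the biadjacency
matrix of $G$, divided by $d$, is a direct sum of transitive doubly
stochastic matrices. We apply Theorem \ref{main} with
$\sigma_k=m_k(G)/d^k$. The case $n=1$ of the last assertion is trivial.
\end{proof}

We now give the version for polynomials. For a homogeneous polynomial $f$
in $x_1,\ldots,x_n$, let $S(f)$ be the sum of the coefficients of its
squarefree monomials, and let $\delta=\p_1+\cdots+\p_n$.

\begin{theorem}\label{lorentz}
Let $f$ be a Lorentzian polynomial of degree $k$ in $n$ variables, where
$2\leq k\leq n$. If $f$ is invariant under a transitive group of
permutations of the variables, then
$$nk\,S(f)\geq(n-k+1)\,S(\delta f).$$
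\end{theorem}

\begin{proof}
Let $z=x_1+\cdots+x_n$. The polynomial $F=fz^{n-k}$ is Lorentzian of
degree $n$ and is invariant under the same group. For
$I\subset[n]=\{1,\ldots,n\}$ write $\p^I=\prod_{i\in I}\p_i$, and let
$B_{jl}$ be the Hessian of $\p^{[n]\setminus\{j,l\}}F$. By transitivity,
$$B_{jl}(e_j-e_l,\one)
=\p^{[n]\setminus\{l\}}\delta F-\p^{[n]\setminus\{j\}}\delta F=0.$$
Lemma \ref{index}(2) gives
\begin{align*}
0&\geq\sum_{j<l}B_{jl}(e_j-e_l,e_j-e_l)\\
&=\sum_{j\neq l}\p_j\p^{[n]\setminus\{l\}}F-n(n-1)\,\p^{[n]}F
=S(\delta F)-n^2S(F).
\end{align*}
If $g$ has degree $e$, then $S(gz^r)=r!\binom{n-e}{r}S(g)$. Since
$\delta z=n$, we find $S(F)=(n-k)!\,S(f)$ and
$$S(\delta F)=(n-k)!\,\big((n-k+1)S(\delta f)+n(n-k)S(f)\big).$$
Substituting these values proves the theorem.
\end{proof}

\section{Examples}

The first two examples concern the hypotheses of Theorem \ref{flow} and
Theorem \ref{main}.

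\begin{example}\label{cycle}
Let $A=(I+\tau P)/(1+\tau)$ with $\tau>0$ and $n\geq3$. If column $j+1$
is overwritten by column $j$, the permanent is multiplied by
$2\tau/(1+\tau^n)$. If column $j$ is overwritten by column $j+1$, it is
multiplied by $2\tau^{n-1}/(1+\tau^n)$. The sum of the two factors is at
most $2$, in agreement with Proposition \ref{natural}. But for $n=3$ and
$\tau=2/3$ the first factor is $36/35$. Hence the nonsymmetric circulant
generator $L=P^T-I$ satisfies
$$\frac{d}{dt}\Big|_{t=0}\per(Ae^{tL})=\frac{3}{35}\per A>0.$$
\end{example}

\begin{example}\label{three}
Wanless \cite{Wa} has counterexamples to (\ref{HD}) of smaller order; the
point of the following one is its symmetry. Let $N\geq66$ and $n=2N+4$.
We divide the columns into two blocks $U,V$ of size $N$ and four further
columns $z_1,\ldots,z_4$. A weight placed on a block is spread evenly
over its columns. The rows of $A$ are as follows.
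\begin{itemize}
\item There are $N-3$ rows with weight $1$ on $U$, and $N-1$ rows with
weight $1$ on $V$. We call them $U$-rows and $V$-rows.
\item For each $b\in\{1,2,3,4\}$ there is one row with weights $\frac14$
on $z_b$ and $\frac34$ on $U$, and one row with weights $\frac34$ on
$z_b$ and $\frac14$ on $V$.
\end{itemize}
Then $A\in\Omega_n$, and $\Gamma(A)$ is transitive on each of the sets
$U$, $V$ and $\{z_1,\ldots,z_4\}$.

In a nonzero term of the permanent, one row of the $b$-th pair takes
$z_b$ and the other one goes to a block. The choices in which exactly $h$
pairs send a row to $V$ have total weight
$$Z_h=\binom4h\Big(\frac1{16}\Big)^h\Big(\frac9{16}\Big)^{4-h}.$$
Put $\gamma=N!/N^N=(N-1)!/N^{N-1}$. Counting the rows needed by each
block, we find $\per A=\gamma^2Z_1$. The same value is obtained after
deleting a $U$-row and a column of $U$, or a $V$-row and a column of $V$.
Deleting a $U$-row and a column of $V$ gives
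$\gamma^2Z_0=\frac94\per A$. Deleting a $V$-row and a column of $U$ gives
$\gamma^2Z_2=\frac16\per A$. Therefore
$$\frac{\sigma_{n-1}(A)}{\per A}-n^2
\geq\frac{13}{4}N(N-3)+\frac76N(N-1)-(2N+4)^2
=\frac{5N^2-323N-192}{12},$$
which is positive. So (\ref{HD}) fails for $k=n$. By (\ref{derivative}),
the function (\ref{segment}) decreases near $\theta=1$.
\end{example}

The remaining examples are applications of Theorem \ref{lorentz}.

\begin{example}\label{volumes}
Let $K_1,\ldots,K_n$ be convex bodies in $\R^n$ which are permuted
transitively by a group of volume preserving linear maps. Let
$K=\frac1n(K_1+\cdots+K_n)$, and let $V_k$ be the mean of the mixed
volumes
$$V(K_{j_1},\ldots,K_{j_k},K,\ldots,K),\qquad j_1<\cdots<j_k.$$
The polynomials
$f_k(x)=\frac1{k!}V\big((\sum_jx_jK_j)[k],K[n-k]\big)$ are Lorentzian and
invariant; here the brackets indicate repeated arguments. They satisfy
$S(f_k)=\binom nkV_k$ and $\delta f_k=nf_{k-1}$. Hence
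$$\operatorname{vol}(K)=V_1\leq V_2\leq\cdots\leq V_n=V(K_1,\ldots,K_n).$$
\end{example}

\begin{example}\label{chern}
Let $X$ be a complex projective manifold of dimension $n$, and let
$\pi:Y\to X$ be a connected \'etale cover of degree $r$. Let $M$ be a nef
line bundle on $Y$ and put $E=\pi_*M$. Fix $2\leq k\leq\min\{r,n\}$, and
let $\Theta$ be a product of $n-k$ nef divisor classes on $X$.

On the Galois closure of $\pi$, the bundle $E$ becomes a sum of nef line
bundles $M_1,\ldots,M_r$. The Galois group permutes them transitively and
fixes the pullback of $\Theta$. We apply Theorem \ref{lorentz} to the
polynomial $\frac1{k!}\big(\sum_jx_jc_1(M_j)\big)^k\cdot\Theta$ in $r$
variables, and obtain
$$\big(rk\,c_k(E)-(r-k+1)\,c_1(E)\,c_{k-1}(E)\big)\cdot\Theta\geq0.$$
For $k=2$ this is Bogomolov's inequality for $E$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} R.~B.~Bapat, {\em Doubly stochastic matrices with equal
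subpermanents}. Linear Algebra Appl., \textbf{51} (1983), 1--8.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, {\em Lorentzian polynomials}.
Ann. of Math. (2), \textbf{192} (2020), 821--891.

\bibitem{CW} G.-S.~Cheon and I.~M.~Wanless, {\em An update on Minc's
survey of open problems involving permanents}. Linear Algebra Appl.,
\textbf{403} (2005), 314--342.

\bibitem{Cs} P.~Csikv\'ari, {\em Matchings in vertex-transitive bipartite
graphs}. Israel J. Math., \textbf{215} (2016), 99--134.

\bibitem{Dj} D.~\v Z.~\DJ okovi\'c, {\em On a conjecture by van der
Waerden}. Mat. Vesnik, \textbf{4(19)} (1967), 272--276.

\bibitem{Ef} B.~Efron, {\em Increasing properties of P\'olya frequency
functions}. Ann. Math. Statist., \textbf{36} (1965), 272--279.

\bibitem{Eg} G.~P.~Egorychev, {\em The solution of van der Waerden's
problem for permanents}. Adv. Math., \textbf{42} (1981), 299--305.

\bibitem{Fr} S.~Friedland, {\em A proof of a generalized van der Waerden
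conjecture on permanents}. Linear and Multilinear Algebra, \textbf{11}
(1982), 107--120.

\bibitem{FM} S.~Friedland and H.~Minc, {\em Monotonicity of permanents of
doubly stochastic matrices}. Linear and Multilinear Algebra, \textbf{6}
(1978), 227--231.

\bibitem{Ho} F.~Holens, {\em Two aspects of doubly stochastic matrices:
permutation matrices and the minimum of the permanent function}. Ph.D.
thesis, University of Manitoba, (1964).

\bibitem{HX} J.~Hu and J.~Xiao, {\em Hard Lefschetz properties, complete
intersections and numerical dimensions}. arXiv:2212.13548.

\bibitem{KRS} C.~Kenyon, D.~Randall and A.~Sinclair, {\em Approximating
the number of monomer-dimer coverings of a lattice}. J. Statist. Phys.,
\textbf{83} (1996), 637--659.

\bibitem{LW} K.-W.~Lih and E.~T.~H.~Wang, {\em Monotonicity conjecture on
permanents of doubly stochastic matrices}. Proc. Amer. Math. Soc.,
\textbf{82} (1981), 173--178.

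\bibitem{vL} J.~H.~van Lint, {\em Notes on Egoritsjev's proof of the van
der Waerden conjecture}. Linear Algebra Appl., \textbf{39} (1981), 1--8.

\bibitem{Lo} D.~London, {\em Monotonicity of permanents of certain doubly
stochastic matrices}. Pacific J. Math., \textbf{95} (1981), 125--131.

\bibitem{MM} M.~Marcus and H.~Minc, {\em Extensions of classical matrix
inequalities}. Linear Algebra Appl., \textbf{1} (1968), 421--444.

\bibitem{Pa} A.~A.~Panov, {\em On some properties of mixed
discriminants}. Mat. Sb. (N.S.), \textbf{128(170)} (1985), 291--305.

\bibitem{Wa} I.~M.~Wanless, {\em The Holens--\DJ okovi\'c conjecture on
permanents fails!} Linear Algebra Appl., \textbf{286} (1999), 273--285.

\end{thebibliography}

\end{document}
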